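\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Which Theories of Reasoning Make\\ Incentive Compatibility Necessary?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent How much of Bayesian Incentive Compatibility (BIC) does full
implementation require when expectations may be wrong? Rubbini (2023) derives
BIC from Weak Solution Consistency (WSC). We give an exact answer, which depends
only on what agents believe about each other's reasoning, for theories with
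finitely many cognitive types and any depth of reasoning. One number $\eps$ per
agent determines her largest possible gain from misreporting, which is
$\min\{1,\eps/(1-\eps)\}$. A weaker test decides whether the envelope formula is
necessary. Both tests are passed by some theories that violate WSC. In the
cognitive hierarchy model BIC is not necessary, yet the Myerson--Satterthwaite
impossibility and two-bidder revenue equivalence survive. With three bidders, the
seller can extract the whole surplus.
\end{abstract}

\section{Introduction}

Which incentive constraints must a planner respect when agents reply optimally to
mistaken expectations? The classical results of mechanism design are derived from
these constraints, so the answer decides whether those results apply to boundedly
rational agents.

For some theories of behavior the answer is known. Full implementation of a social
choice function (SCF) requires Bayesian Incentive Compatibility (BIC) under
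level-$k$ reasoning when levels one and two are both possible (de Clippel, Saran
and Serrano, 2019). It also does under interim correlated rationalizability (ICR;
Kunimoto, Saran and Serrano, 2020). It does not when all agents are of level one
(Crawford, 2021). The most general result is due to Rubbini (2023). He says that a
solution concept satisfies Weak Solution Consistency (WSC) for a mechanism if each
type of each agent has some solution at which she gains nothing by playing as
another type. His Theorem~1 states that an implementable SCF is BIC if and only if
WSC holds for the mechanisms that implement it.

All solutions of such a mechanism yield the same SCF, so for these mechanisms WSC
is the BIC inequality itself, written in terms of strategies. The theorem is
therefore applied through a sufficient condition, namely WSC for \emph{all}
mechanisms. Three questions remain. Which theories of behavior make BIC necessary?
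When BIC is not necessary, how badly can it fail? And what then becomes of the
classical results?

This paper answers these questions for theories in which each agent has finitely
many cognitive types, each with a set of permitted beliefs about the cognitive
types of her opponents. Reasoning may stop after finitely many steps or go on
forever. The theory may treat agents differently, and agents may believe in types
that the planner rules out. Level-$k$ reasoning, ICR and the cognitive hierarchy
model of Camerer, Ho and Chong (2004) are special cases.

The main difficulty is that a planner who must deliver one outcome cannot always
tell cognitive types apart, even when their beliefs differ. She cannot offer them
bets that would be paid on the path of play. We find exactly which types she is
unable to separate, by a finite procedure that refers to no payoffs and no
mechanism. An agent's \emph{doubt} $\eps$ is the least probability she can assign
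to meeting an opponent who is separable from all the types the planner considers
possible. With utilities in $[0,1]$, the supremum of her gain from misreporting,
over all environments and implementable SCFs, is $\min\{1,\eps/(1-\eps)\}$
(Theorem~\ref{bic}). Thus BIC is necessary exactly when doubt is zero. This can
happen when WSC fails (Section~\ref{nowsc}).

Positive doubt need not free the planner from the classical results.
Theorem~\ref{env} characterizes the theories that force the envelope formula, and
this class is strictly larger. The cognitive hierarchy model shows the difference.
It violates WSC and allows non-BIC functions to be implemented. With two agents it
nevertheless forces the envelope formula, so the impossibility theorem of Myerson
and Satterthwaite (1983) and the revenue equivalence theorem of Myerson (1981)
hold. With three or more bidders, any monotone allocation can be implemented with
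any payments (Theorem~\ref{auction}).

Our class of theories is narrower than Rubbini's. It leaves out equilibrium
refinements, cursed equilibrium (Eyster and Rabin, 2005), and beliefs about
reasoning that are tied to payoff types. Our converses assume that level-0 play is
diffuse, and they use transfers that need not balance off the path of play. We
study functions only. For social choice sets, see Kneeland (2022) and Kunimoto,
Saran and Serrano (2025).

Several tools come from earlier work. Cognitive types follow Strzalecki (2014),
and restricted belief sets follow Battigalli and Siniscalchi (2003). De Clippel,
Saran and Serrano (2019) detect level-0 players by asking for a real number. Side
bets go back to Cr\'emer and McLean (1988), and the elicitation of beliefs layer
by layer to Abreu and Matsushima (1992). Bergemann, Morris and Takahashi (2017) ask
which types can be distinguished when outcomes are unrestricted, whereas here they
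are fixed on the path. The idea that incentive compatibility under several beliefs
forces additional envelope conditions appears in Jehiel, Meyer-ter-Vehn and
Moldovanu (2012) and in Lopomo, Rigotti and Shannon (2021).

\section{Model}\label{model}

An \emph{environment} has $n\ge2$ agents and a set $A$ of alternatives. Agent $i$
has payoff types $T_i$, beliefs $p_i(\cdot|t_i)\in\Delta(T_{-i})$ and a Bernoulli
utility $u_i:A\times T\to\mathbb R$. An SCF is a map $f:T\to\Delta(A)$. A mechanism
$\gamma=(\mu,S)$ has message sets $S_i$ and an outcome function
$\mu:S\to\Delta(A)$. Spaces are separable and metrizable, maps are measurable, and
payoffs are bounded under each mechanism and SCF considered. A strategy is a map
$\sigma_i:T_i\to\Delta(S_i)$. An \emph{expectation} is a map
$e:T_{-i}\to\Delta(S_{-i})$, so correlation is allowed. A strategy is a best reply
to $e$ if it is one at every payoff type.

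Write $U_i^f(t_i'|t_i)=\int u_i(f(t_i',t_{-i}),t)\,dp_i(t_{-i}|t_i)$. The gain of
$t_i$ from reporting $t_i'$ is $U_i^f(t_i'|t_i)-U_i^f(t_i|t_i)$, and $f$ is
\emph{BIC for $i$} if no such gain is positive. The environment is \emph{smooth
for $i$} if $T_i$ is a compact interval, $p_i$ does not depend on $t_i$, and $u_i$
has a bounded derivative $\partial u_i$ in $t_i$. The \emph{envelope formula} then
reads
\begin{equation}\label{eq:env}
U_i^f(t_i'|t_i')-U_i^f(t_i|t_i)=\int_{t_i}^{t_i'}\!\!\int
\partial u_i\big(f(s,t_{-i}),s,t_{-i}\big)\,dp_i(t_{-i})\,ds
\qquad\text{for all }t_i,t_i'.
\end{equation}
Every SCF that is BIC for $i$ satisfies it (Milgrom and Segal, 2002, Theorem~2).

\begin{definition}
A \emph{theory of reasoning} gives each agent $i$ a finite set $K_i$ of cognitive
types and a nonempty subset $D_i\subseteq K_i$. It gives each $k\in K_i$ a nonempty
polytope $\Lambda_i(k)$ of distributions on $\prod_{j\ne i}(K_j\cup\{0\})$.
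\end{definition}

The planner considers the types in $D_i$ possible. The other types exist only in
the agents' minds. Type $0\notin K_i$ is not strategic and plays an \emph{anchor},
a strategy $\alpha_i$ specified for each mechanism. Anchors are \emph{diffuse} if,
whenever $S_i$ has the form $M_i\times[0,1]$, they give probability zero to
$M_i\times\{0\}$. Uniform anchors are diffuse. Our necessity results hold for
arbitrary anchors.

Fix a mechanism and let $R_i^0(t_i,k)=S_i$. An expectation is
\emph{$m$-admissible} for $k\in K_i$ if it equals
$\sum_{k_{-i}}\lambda(k_{-i})e^{k_{-i}}$ for some $\lambda\in\Lambda_i(k)$, where
under $e^{k_{-i}}$ each opponent with $k_j=0$ independently follows $\alpha_j$ and
each other opponent chooses from $R_j^m(t_j,k_j)$. Let $R_i^{m+1}(t_i,k)$ be the
set of best replies of $t_i$ to such expectations. By induction these sets decrease
in $m$. Denote their intersection by $R_i(t_i,k)$.

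A strategy profile is a \emph{solution} if, for each $i$, there is $d_i\in D_i$
such that $\sigma_i(t_i)$ is concentrated on $R_i(t_i,d_i)$ for all $t_i$. A
mechanism is \emph{regular} if every expectation has a pure best reply and the
elimination stops after finitely many rounds. Finite mechanisms on finite type
spaces are regular. An SCF $f$ is \emph{implementable} if all solutions of some
regular mechanism yield $f$.

\subsection{Pools}\label{pools}

We now define the groups of cognitive types that the planner cannot separate. Only
the theory of reasoning enters the definition.

A \emph{tag} of agent $j$ is either a pair $(C,Y)$ with
$C\subseteq Y\subseteq K_j$ or the \emph{anchor tag} $(\{0\},\{0\})$. Think of a
tag as describing a strategy that is known to survive for the types in $C$ and has
not yet been eliminated for those in $Y$. A tag is \emph{safe} if $C$ meets $D_j$.
A profile of tags is safe if all its entries are.

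Let $\T=(\T_j)_j$ be sets of tags, each containing the anchor tag. A
\emph{forecast} of agent $i$ is a distribution $b\in\Delta(\T_{-i})$. Let $o(b)$ be
the vector obtained from $b$ by setting the entries at safe profiles to zero, and
let $\eps(b)$ be its total mass. For $k\in K_i$, define:
\begin{itemize}
\item $P_k$, the set of forecasts that can be coupled with some
$\lambda\in\Lambda_i(k)$ so that $k_j\in C_j$ for all $j\neq i$ with probability
one;
\item $Q_k$, the set defined in the same way with $Y_j$ in place of $C_j$.
\end{itemize}
These are polytopes, possibly empty, and $P_k\subseteq Q_k$. Put
$Z=\bigcup_{d\in D_i}P_d$. A \emph{direction} is a nonnegative Euclidean unit
vector $\delta$ that vanishes at safe profiles. A \emph{block} is either a single
forecast or a set
\[
H_\delta=\conv\{b\in Z:\ o(b)\text{ is a nonnegative multiple of }\delta\}.
\]
We will see that, in a mechanism implementing an SCF, all forecasts in a block have
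a common best reply. The tag of a block $G$ is
\[
\big(\{k:G\cap P_k\ne\emptyset\},\ \{k:G\cap Q_k\ne\emptyset\}\big).
\]
Let $\Phi(\T)_i$ consist of the anchor tag and the tags of all blocks of agent $i$.

\begin{definition}\label{def:pool}
Start with $\C_j=\{\emptyset\}$ for all $j$. Let $\T^0_j$ consist of the anchor tag
and the tags $(C,K_j)$ with $C\in\C_j$, and let $\T^{r+1}=\Phi(\T^r)$. Add to
$\C_j$ every $Y\subseteq K_j$ that is the second component of a tag in $\T_j^r$ for
infinitely many $r$. Repeat with the new $\C$ until nothing is added. The members
of the final $\C_j$ are the \emph{pools} of agent $j$.
\end{definition}

There are finitely many tags, so each sequence $(\T^r)$ is eventually periodic and
the procedure ends. Every cognitive type lies in some pool. Indeed, if each type
lies in a second component of $\T^r$, then each $Q_k$ is nonempty, and so the same
is true of $\T^{r+1}$.

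Let $\bar D_j$ be the union of the pools that meet $D_j$. The \emph{doubt} of agent
$i$ is
\[
\eps_i=\min_{d\in D_i}\ \min_{\lambda\in\Lambda_i(d)}
\Big(1-\lambda\Big(\textstyle\prod_{j\ne i}\bar D_j\Big)\Big).
\]
Finally, take as tags the anchor tag and the pairs $(C,C)$ with $C$ a pool, and
write $Z_i^*$ for the resulting set $Z$. Then $\eps_i=\min_{b\in Z_i^*}\eps(b)$. To
see this, note that a type can be coupled with a safe tag exactly when it lies in
$\bar D_j$.

\section{A Bilateral Trading Example}\label{example}

A buyer and a seller have independent values, uniform on $[0,1]$. Each is of level
1 or 2. Level 1 is sure that her opponent is of level 0. Level 2 gives probability
$a\in(0,1)$ to level 0 and $1-a$ to level 1. No trader is sure that her opponent
plays a solution strategy, so the usual argument for BIC is unavailable.

Suppose a mechanism implements $f$, and compare the buyer's strategies at the two
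levels. Both yield $f$ against a level-1 seller. Against a level-0 seller the
level-1 strategy is optimal. It is therefore optimal for level 2 as well. Let $g$
be the SCF it induces against a level-0 seller. Then both $g$ and $h=(1-a)f+ag$ are
BIC for the buyer.

Now $f=(h-ag)/(1-a)$. This need not inherit the inequalities that $g$ and $h$
satisfy, and the probability of trade under $f$ may fall with the buyer's value.
But it does inherit the \emph{equation} \eqref{eq:env}, which is linear in the SCF.
If $f$ is efficient and individually rational, a buyer of value $v$ thus obtains at
least $v^2/2$, or $1/6$ on average. So does the seller. The gains from trade are
only $1/6$, so the budget cannot balance.

Two features drive the argument. The two levels disagree about \emph{how likely}
off-path play is, and they agree about \emph{what} it looks like. With a third
agent the second feature disappears, because the levels disagree about how many
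opponents are of level 0 given that at least one is. The planner can then separate
them by a bet that is never paid.

\section{Results}

The argument of the example does not depend on the solution concept or on
regularity. We record it in general form.

\begin{lemma}\label{common}
In any mechanism, let $\sigma_i$ be a best reply to $e=(1-\eps)\rho+\eps\xi$ and
let $\sigma_i'$ be a best reply to $e'=(1-\eps')\rho'+\eps'\xi$, where $\eps'>0$ or
$\eps=0$. Suppose both strategies yield $f$ against both $\rho$ and $\rho'$, terms
of weight zero being ignored. Then $\sigma_i'$ is a best reply to $e$. Moreover, if
$g$ is the SCF induced by $(\sigma_i',\xi)$, then $(1-\eps)f+\eps g$ and
$(1-\eps')f+\eps'g$ are BIC for $i$.
\end{lemma}

All proofs are in Appendix~\ref{proofs}.

\subsection{Necessity of BIC}

\begin{theorem}\label{bic}
Fix a theory of reasoning and an agent $i$.
\begin{enumerate}
\item[(a)] If $\eps_i=0$, every implementable SCF is BIC for $i$. In general, if
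$u_i$ takes values in $[0,1]$, no payoff type of $i$ gains more than
$\min\{1,\eps_i/(1-\eps_i)\}$ from misreporting in an implementable SCF.
\item[(b)] If anchors are diffuse, no smaller bound holds in all such environments.
\end{enumerate}
Hence, with diffuse anchors, BIC for $i$ is necessary for implementation in every
environment if and only if $\eps_i=0$.
\end{theorem}

The proof shows that the pools are the right objects from both sides. In every
mechanism that implements an SCF, the members of a pool have a common surviving
strategy. Agent $i$ may then believe with probability $1-\eps_i$ that her opponents
play solution strategies, and only the remaining event can deter a lie. Conversely,
we construct bets under which each cognitive type announces a pool containing her,
and which pay nothing at any solution. The planner can then reward truthful reports
whenever some opponent's announcement is off the path.

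\subsection{Necessity of the Envelope Formula}

\begin{definition}[Proportional Doubt (PD)]
Agent $i$ satisfies PD if $o(b)=c\,o(b')$ for some $b,b'\in Z_i^*$ and some
$c\in[0,1)$.
\end{definition}

Zero doubt implies PD, with $c=0$. For the converse below we use the
\emph{screening environment}. In it, agent $i$ has a value $t_i\in[0,1]$ and
utility $t_iq-x$ from receiving an object with probability $q$ and paying $x$. The
other agents have one payoff type and care only about money. We write $f=(q,x)$ for
an SCF in which the others pay nothing.

\begin{theorem}\label{env}
Fix a theory of reasoning and an agent $i$.
\begin{enumerate}
\item[(a)] If $i$ satisfies PD, every implementable SCF is an affine combination of
two SCFs that are BIC for $i$. In particular, it satisfies \eqref{eq:env} whenever
the environment is smooth for $i$.
\item[(b)] If $i$ violates PD and anchors are diffuse, then in the screening
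environment every $f=(q,x)$ with $q$ continuous and nondecreasing and $x$
continuous is implementable.
\end{enumerate}
Hence, with diffuse anchors, the envelope formula for $i$ is necessary in every
smooth environment if and only if $i$ satisfies PD.
\end{theorem}

Each agent therefore falls in one of three cases. If $\eps_i=0$, all her incentive
constraints must hold. If $\eps_i>0$ and PD holds, the envelope formula must hold
but BIC need not. Otherwise not even the envelope formula restricts her payments.

\section{Examples}

Anchors are diffuse throughout this section and the next.

\subsection{Rationalizability and Related Theories}

Suppose $D_j=K_j$ for all $j$. Then $\bar D_j=K_j$, and $\eps_i$ is the least
probability that any type of $i$ may assign to some opponent being of type 0. With
two agents, $o(b)$ is carried by the anchor tag for all $b\in Z_i^*$. So PD holds
exactly when the probability of type 0 can be zero or can take two different
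values.

ICR (Dekel, Fudenberg and Morris, 2007) has one cognitive type per agent, who is
sure that no opponent is of type 0. Doubt is zero, and BIC is necessary.

\subsection{Level-$k$ Reasoning}

Let $K_i=\{1,\dots,\bar k\}$, where level $k$ is sure that all opponents are of
level $k-1$.

\begin{corollary}\label{levelk}
Let $D_i=D$ for all $i$. If $D$ contains two consecutive levels, BIC is necessary
for every agent. Otherwise every agent has doubt one and violates PD.
\end{corollary}

With asymmetric sets, adjacent levels are not needed. Take two agents with
$D_1=\{1,5\}$ and $D_2=\{1,2,3\}$. Level 2 of agent 2 has a forecast with
$o(b)=0$, which lies in every $H_\delta$. So levels 1 and 2 of agent 2 share a tag.
One step later so do levels 2 and 3 of agent 1, and then levels 3 and 4 of agent 2.
These tags recur at all later steps. Hence $4\in\bar D_2$ and $\eps_1=0$.

\subsection{Cognitive Hierarchy}\label{ch}

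Let $D_i=K_i=\{1,\dots,\bar k\}$ with $\bar k\ge2$, and fix positive weights
$\pi_0,\pi_1,\dots$. Level $k$ believes that her opponents' levels are drawn
independently from $\{0,\dots,k-1\}$ in proportion to these weights. Put
$a_k=\pi_0/(\pi_0+\dots+\pi_{k-1})$, which strictly decreases from $a_1=1$. Then
\[
\eps_i=1-(1-a_{\bar k})^{n-1}>0 .
\]
Some non-BIC SCF is therefore implementable, and by Rubbini's Theorem~1 the model
violates WSC. With two agents PD holds, since $a_1\ne a_2$. With three or more it
fails, as Theorem~\ref{auction} will show.

\subsection{BIC without WSC}\label{nowsc}

Two agents have types $\{1,2,3,4\}$, and $D_i=\{1,2,4\}$. Types 1, 2 and 3 give
probability $1$, $1/2$ and $3/4$ respectively to type 0, and the rest to type 1.
Type 4 is sure of type 3.

For every $r\ge1$, some tag in $\T_j^r$ has type 1 in its first component and so is
safe. Consider forecasts that mix this tag with the anchor tag. The forecast of
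type 3 is the midpoint of those of types 1 and 2, and these have the same
direction. Thus a pool contains $\{1,2,3\}$, and type 4 makes doubt zero. BIC is
necessary in every environment.

Yet WSC fails for the following mechanism. Each agent has two payoff types. She
reports a payoff type, a cognitive type and a number $z\in[0,1]$. Choosing $z>0$ is
heavily fined and counts as announcing type 0. The announced cognitive type earns a
small multiple of the quadratic score of its belief against the opponent's
announcement. The alternatives are such that a true report of the payoff type
yields utility $0$. A false one yields $1$ if the opponent announces 1, 2 or 4, and
$-3$ otherwise.

The four beliefs are distinct, so by induction all cognitive types are announced
truthfully. Types 1, 2 and 4 expect $-3$, $-1$ and $-3$ from a false report, so
they tell the truth. But at every solution a false report would yield $1$.

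This mechanism implements no SCF, so there is no conflict with Rubbini's theorem.
The example shows that the WSC solution concepts are a \emph{proper} subclass of
those that make BIC necessary.

\section{Applications}

In the cognitive hierarchy model the solutions are defined by recursion on levels.
For that model we drop regularity in this section, and ask only that each level
have a best reply to the expectations formed from lower levels. The conclusions
then hold however ties are broken.

\subsection{Efficient Bilateral Trade}

A buyer and a seller have quasilinear utilities and independent values, with
positive densities on intervals $[\underline t_B,\bar t_B]$ and
$[\underline t_S,\bar t_S]$ whose interiors overlap.

\begin{corollary}\label{ms}
If both traders satisfy PD, no implementable SCF is ex post efficient, budget
balanced and interim individually rational. The same is true in the cognitive
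hierarchy model.
\end{corollary}

Rubbini's Corollary~1 reaches this conclusion under WSC. Corollary~\ref{ms} extends
it to theories that do not even make BIC necessary.

\subsection{Revenue Equivalence and Surplus Extraction}

One object is for sale. Bidders have independent values in $[0,1]$ and utilities
$t_iq_i-x_i$. Let $\bar q_i$ and $\bar x_i$ be the interim winning probability and
payment under $f$. The envelope formula becomes
\begin{equation}\label{eq:re}
\bar x_i(t_i)=\bar x_i(0)+t_i\bar q_i(t_i)-\int_0^{t_i}\bar q_i(s)\,ds ,
\end{equation}
which is revenue equivalence. Let $V_i$ be the downward variation of $\bar q_i$.
This is the supremum of $\sum_\ell(\bar q_i(s_\ell)-\bar q_i(s_\ell'))$ over finite
families of nonoverlapping intervals $[s_\ell,s_\ell']$. BIC amounts to
\eqref{eq:re} together with $V_i=0$.

\begin{theorem}\label{auction}
Consider the cognitive hierarchy model, and write $a=a_{\bar k}$.
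\begin{enumerate}
\item[(a)] Let $n=2$. If $f$ is implementable, both bidders satisfy \eqref{eq:re}
and $V_i\le a/(1-a)$. If both satisfy \eqref{eq:re} and $V_i<a/(1-a)$, then $f$ is
implementable.
\item[(b)] Let $n\ge3$. If every $\bar q_i$ is nondecreasing, then $f$ is
implementable, whatever its payments.
\end{enumerate}
\end{theorem}

With two bidders, revenue equivalence holds exactly, and monotonicity can fail by a
known amount. For Poisson weights with mean $\tau$, that amount tends to
$1/(e^\tau-1)$ as $\bar k$ grows. With three bidders, the seller can allocate
efficiently and charge the winner her full value, which Rubbini's Corollary~2 rules
out under WSC. The mechanism in (b) is regular when $q_i=t_i/n$ and $x_i=t_iq_i$.
This SCF violates \eqref{eq:re}, so PD fails by Theorem~\ref{env}.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}
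\item Abreu, D. and H. Matsushima (1992). Virtual implementation in iteratively
undominated strategies: Incomplete information. Working paper, Princeton
University.
\item Battigalli, P. and M. Siniscalchi (2003). Rationalization and incomplete
information. \emph{Advances in Theoretical Economics} 3.
\item Bergemann, D., S. Morris and S. Takahashi (2017). Interdependent preferences
and strategic distinguishability. \emph{Journal of Economic Theory} 168.
\item Camerer, C., T.-H. Ho and J.-K. Chong (2004). A cognitive hierarchy model of
games. \emph{Quarterly Journal of Economics} 119.
\item Crawford, V. (2021). Efficient mechanisms for level-$k$ bilateral trading.
\emph{Games and Economic Behavior} 127.
\item Cr\'emer, J. and R. McLean (1988). Full extraction of the surplus in Bayesian
and dominant strategy auctions. \emph{Econometrica} 56.
\item de Clippel, G., R. Saran and R. Serrano (2019). Level-$k$ mechanism design.
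\emph{Review of Economic Studies} 86.
\item Dekel, E., D. Fudenberg and S. Morris (2007). Interim correlated
rationalizability. \emph{Theoretical Economics} 2.
\item Eyster, E. and M. Rabin (2005). Cursed equilibrium. \emph{Econometrica} 73.
\item Hoffman, A. (1952). On approximate solutions of systems of linear
inequalities. \emph{Journal of Research of the National Bureau of Standards} 49.
\item Jehiel, P., M. Meyer-ter-Vehn and B. Moldovanu (2012). Locally robust
implementation and its limits. \emph{Journal of Economic Theory} 147.
\item Kneeland, T. (2022). Mechanism design with level-$k$ types: Theory and an
application to bilateral trade. \emph{Journal of Economic Theory} 201.
\item Kunimoto, T., R. Saran and R. Serrano (2020). Interim rationalizable
implementation of functions. Working paper.
\item Kunimoto, T., R. Saran and R. Serrano (2025). Rationalizable incentives:
Interim rationalizable implementation of correspondences. Working paper.
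\item Lopomo, G., L. Rigotti and C. Shannon (2021). Uncertainty in mechanism
design. Working paper.
\item Milgrom, P. and I. Segal (2002). Envelope theorems for arbitrary choice sets.
\emph{Econometrica} 70.
\item Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations
Research} 6.
\item Myerson, R. and M. Satterthwaite (1983). Efficient mechanisms for bilateral
trading. \emph{Journal of Economic Theory} 29.
\item Rubbini, G. (2023). Mechanism design without rational expectations.
arXiv:2305.07472.
\item Strzalecki, T. (2014). Depth of reasoning and higher order beliefs.
\emph{Journal of Economic Behavior and Organization} 108.
\end{list}}

\begin{appendices}
\section{Proofs}\label{proofs}

\begin{proof}[Proof of Lemma~\ref{common}]
Fix $t_i$ and let $U=U_i^f(t_i|t_i)$. Let $W$ and $W'$ be the payoffs of
$\sigma_i(t_i)$ and $\sigma_i'(t_i)$ against $\xi$. Against $e$ the two strategies
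earn $(1-\eps)U+\eps W$ and $(1-\eps)U+\eps W'$, and similarly against $e'$. If
$\eps'>0$, the optimality of $\sigma_i'$ against $e'$ gives $W'\ge W$. If $\eps=0$,
both earn $U$ against $e$. In either case $\sigma_i'$ does at least as well as
$\sigma_i$ against $e$, so it is a best reply.

The two SCFs in the statement are those induced by $(\sigma_i',e)$ and
$(\sigma_i',e')$. They are BIC for $i$ because $t_i$ could have played
$\sigma_i'(t_i')$.
\end{proof}

Call a pure strategy $\sigma_j$ \emph{valid} for $C\subseteq K_j$ if
$\sigma_j(t_j)\in R_j(t_j,k)$ for all $t_j$ and all $k\in C$. Call it
\emph{$r$-valid} if the same holds with $R_j^r$ in place of $R_j$.

\begin{lemma}\label{forced}
If a regular mechanism implements an SCF $f$, every pool has a valid strategy.
\end{lemma}

\begin{proof}
The empty set has one. Suppose that, at some stage of Definition~\ref{def:pool},
every member of every $\C_j$ has one. We prove by induction on $r$ that each
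non-anchor tag $(C,Y)\in\T_j^r$ has a strategy that is valid for $C$ and $r$-valid
for $Y$. For $r=0$ this is the hypothesis.

Assign such strategies to the tags in $\T^r$, and assign the anchors to the anchor
tags. A forecast $b$ of agent $i$ then defines an expectation $e_b$, the mixture of
the corresponding independent strategy profiles. By the definitions of $P_k$ and
$Q_k$, a pure best reply to $e_b$ is valid for $k$ if $b\in P_k$, and is
$(r+1)$-valid for $k$ if $b\in Q_k$. So it is enough to find, for each block, a
pure strategy that is a best reply to $e_b$ for all $b$ in the block.

For a single forecast this is regularity, and for an empty block any strategy will
do. Consider a nonempty $H_\delta$, and let $Z_\delta$ be the set of $b\in Z$ whose
$o(b)$ is a nonnegative multiple of $\delta$. For $b\in Z_\delta$ we have
\[
e_b=(1-\eps(b))\rho_b+\eps(b)\xi ,
\]
where $\xi$ depends only on $\delta$ and $\rho_b$ is a mixture of the strategy
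profiles assigned to safe profiles of tags. A pure best reply $\sigma^b$ to $e_b$
is valid for some type in $D_i$. Together with any profile in any of these mixtures
it forms a solution, and so yields $f$. Choose $b'\in Z_\delta$, with $\eps(b')>0$
if possible. By Lemma~\ref{common}, $\sigma^{b'}$ is a best reply to $e_b$ for
every $b\in Z_\delta$. By linearity the same holds for every $b\in H_\delta$. This
completes the induction.

A set $Y$ added at this stage thus has $r$-valid strategies for arbitrarily large
$r$. The elimination stops after finitely many rounds, so $Y$ has a valid strategy.
\end{proof}

The next two lemmas build the bets. A \emph{menu} for agent $i$ is a finite set of
items, each consisting of a payment vector $w\in\mathbb R^{\T_{-i}}$ and a tag. An
item is \emph{optimal} at $b$ if it maximizes $w\cdot b$ over the menu.

\begin{lemma}\label{menu}
For every $\T$ and $i$ there is a menu with tags in $\Phi(\T)_i$, none of them the
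anchor tag, such that any item $(w,(C,Y))$ optimal at $b$ satisfies:
\begin{enumerate}
\item[(i)] $k\in C$ if $b\in P_k$, and $k\in Y$ if $b\in Q_k$;
\item[(ii)] $w$ vanishes at safe profiles if $b\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\F$ be the finite family of nonempty sets among the $P_k$ and $Q_k$.

\emph{Step 1: items that vanish at safe profiles.} For a direction $w$ and
$\zeta>0$, let
\[
G(w,\zeta)=\conv\big\{b\in Z:\ \big\|o(b)-\|o(b)\|w\big\|\le\zeta\|o(b)\|\big\},
\]
which is compact. We claim there is $\zeta>0$ with the following property: for
every $w$ there is a direction $\delta(w)$ such that each member of $\F$ meeting
$G(w,\zeta)$ also meets $H_{\delta(w)}$.

If not, take $\zeta_m\to0$ and directions $w_m$ for which the property fails. Pass
to a subsequence along which $w_m\to\delta$ and the same members of $\F$ meet
$G(w_m,\zeta_m)$. By Carath\'eodory's theorem, each point of $G(w_m,\zeta_m)$ is a
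convex combination of a bounded number of its generators. The set $Z$ and the
members of $\F$ are compact. Taking limits, each of those members meets $H_\delta$,
a contradiction.

Fix such a $\zeta$ and a finite $\zeta$-net $\mathcal W$ in the set of directions.
Put each $w\in\mathcal W$ in the menu, with the tag of $H_{\delta(w)}$. Let
$v(b)=\max_{w\in\mathcal W}w\cdot b$. If $w\cdot b=v(b)$, then either $o(b)=0$ or
$w$ is a point of the net nearest to $o(b)/\|o(b)\|$. Therefore
\begin{equation}\label{eq:near}
b\in Z\text{ and }w\cdot b=v(b)\quad\Longrightarrow\quad b\in G(w,\zeta).
\end{equation}

\emph{Step 2: bets that forecasts in $Z$ reject.} Consider each pair
$w\in\mathcal W$, $F\in\F$ with $F\cap G(w,\zeta)=\emptyset$. Affine functions on
the simplex are linear, so by strict separation there is a vector $y$ with
$y\cdot b>0$ on $F$ and $y\cdot b<0$ on $G(w,\zeta)$. By \eqref{eq:near},
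$w\cdot b<v(b)$ on the compact set $\{b\in Z:y\cdot b\ge0\}$. For small $\eta>0$,
the vector $w^F=w+\eta y$ thus satisfies
\begin{equation}\label{eq:bet}
w^F\cdot b<v(b)\ \text{ on }Z,\qquad w^F\cdot b>w\cdot b\ \text{ on }F .
\end{equation}

\emph{Step 3: tags for these bets.} By compactness there is $\zeta'>0$ such that,
for every forecast $c$, some forecast $\hat c$ lies in all members of $\F$ that are
within distance $\zeta'$ of $c$. Fix a finite $\zeta'$-net of forecasts. For $c$ in
the net, let $y_c$ be the quadratic scoring vector, so that
$y_c\cdot b=\|b\|^2-\|b-c\|^2$. For each $w^F$ and each $c$ in the net, put
$w^F+\eta'y_c$ in the menu, with the tag of the block $\{\hat c\}$. Take $\eta'>0$
so small that all these vectors still satisfy \eqref{eq:bet}.

On $Z$ only items from Step 1 are optimal, which gives (ii). For (i), let
$b\in F\in\F$. We show that $F$ meets the block of any item optimal at $b$. If
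$w\in\mathcal W$ is optimal, then $F$ meets $G(w,\zeta)$ by \eqref{eq:bet}, and so
it meets $H_{\delta(w)}$. If an item from Step 3 is optimal, its $c$ is a point of
the net nearest to $b$. Then $F$ is within $\zeta'$ of $c$, and so $\hat c\in F$.
\end{proof}

In the mechanisms below, each agent chooses an \emph{announcement}, an
\emph{auxiliary action} and a number $z\in[0,1]$. A message with $z>0$ is
\emph{noise}. Diffuse anchors send noise with probability one. Each announcement
carries a pool as its \emph{label}, and noise has the label $\{0\}$. We identify a
label $C$ with the tag $(C,C)$.

\begin{lemma}\label{separate}
For every $\eta>0$ there are finite sets of announcements, and payments below
$\eta$ in absolute value that depend only on announcements and on who sends noise,
with the following property. Let anchors be diffuse, and let no $p_j$ depend on
$t_j$. Suppose that:
\begin{itemize}
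\item noise is strictly dominated;
\item an agent who chooses $z=0$ obtains her payment plus a term that depends only
on her payoff type, her auxiliary action and her opponents' labels;
\item for each distribution of those labels, she has an optimal auxiliary action
that is measurable in her payoff type.
\end{itemize}
Then the mechanism is regular, every message in $R_j(t_j,k)$ has a label containing
$k$, and all the payments are zero at every solution.
\end{lemma}

\begin{proof}
Let $(\T^r)$ be the sequence of Definition~\ref{def:pool} for the final $\C$.
Choose $N\ge1$ so large that every non-anchor tag in $\T^N$ has a pool as its
second component.

An announcement consists of one item for each layer $r=1,\dots,N$, taken from the
menu that Lemma~\ref{menu} gives for $\T^{r-1}$. The item's tag lies in $\T^r_j$
and is the agent's layer-$r$ tag. Her label $Y$ is the second component of her
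layer-$N$ tag. Her layer-0 tag is defined to be $(Y,K_j)$, which lies in $\T_j^0$.
An agent who sends noise has the anchor tag in all layers. In layer $r$, an agent
is paid the entry of her chosen vector at the profile of her opponents'
layer-$(r-1)$ tags. Scale all vectors by a small positive constant, so that total
payments are below $\eta$ in absolute value. Payoffs are additive, so a best reply
chooses an optimal item in each layer.

Round 1 eliminates noise. From then on each type lies in the second component of
her layer-0 tag. If this is true of layer $r-1$ after some round, then in the next
round type $k$'s forecast of the layer-$(r-1)$ tags lies in $Q_k$. By
Lemma~\ref{menu}(i) it becomes true of layer $r$. After round $N+1$, therefore,
each type lies in her label.

The label is the \emph{first} component of the layer-0 tag. Repeat the induction
with first components and $P_k$. After round $2N+1$, each type lies in the first
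component of her tag in every layer. A type in $D_j$ then has only safe tags, and
by Lemma~\ref{menu}(ii) all her vectors vanish at safe profiles. So the payments
are zero at every solution.

Best replies exist by hypothesis. It remains to check that the elimination stops.
Opponents affect payoffs only through their announcements and noise, and the
optimality of an announcement depends only on the distribution of these. By
induction on $m$, the announcements occurring in $R^m_j(t_j,k)$ are the same for
all $t_j$, and each of them is made at all payoff types by some strategy that is
$m$-valid for $k$. These finite sets thus determine the distributions that can be
expected in the next round. They decrease, so they eventually become constant, and
the elimination stops one round later.
\end{proof}

In such a mechanism, the forecast that a type in $D_i$ holds about her opponents'
labels lies in $Z_i^*$ once the elimination has stopped.

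\begin{proof}[Proof of Theorem~\ref{bic}]
(a) Let a regular mechanism implement $f$. Assign to each pool a valid strategy, by
Lemma~\ref{forced}. Take $b\in Z_i^*$ with $\eps(b)=\eps_i$, and define $e_b$ as in
the proof of that lemma. A pure best reply to $e_b$ is valid for a type in $D_i$,
so it yields $f$ against the safe part of $e_b$. The SCF it induces against $e_b$
is thus of the form $(1-\eps_i)f+\eps_ig$, and it is BIC for $i$.

If $\eps_i=0$, this SCF is $f$. If $u_i$ takes values in $[0,1]$, a misreport loses
at most 1 under $g$. Its gain $\Delta$ under $f$ therefore satisfies
$(1-\eps_i)\Delta\le\eps_i$, and clearly $\Delta\le1$.

(b) We may assume $\eps_i>0$. Fix $0<\Delta<\min\{1,\eps_i/(1-\eps_i)\}$ and
$\eta>0$. Let $T_i=\{1,2\}$, and give the other agents one payoff type. An
alternative consists of a pair $(y_1,y_2)\in[0,1]^2$ and a transfer in
$[-\eta,\eta]$ to each agent. Agent $i$ obtains $y_{t_i}$ plus her transfer. The
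others obtain their transfers.

Use the announcements and payments of Lemma~\ref{separate}. Agent $i$'s auxiliary
action is a report of her payoff type, and the pair is chosen as follows:
\[
\begin{array}{l|cc}
 & \text{report }1 & \text{report }2\\ \hline
\text{opponents' labels are all safe} & (0,\Delta) & (\Delta,0)\\
\text{otherwise} & (1,0) & (0,1)
\end{array}
\]
An agent who sends noise receives $-\eta$, and if $i$ sends noise the pair is
$(0,0)$. So noise is strictly dominated.

At a forecast $b\in Z_i^*$ the true report yields $\eps(b)$, and the false one
yields $(1-\eps(b))\Delta<\eps(b)$. Every solution is therefore truthful, and the
mechanism implements the SCF given by the first row, with zero transfers. In that
SCF a misreport gains $\Delta$. After rescaling $u_i$ to $[0,1]$, the gain is
$\Delta/(1+2\eta)$. Since $\Delta$ and $\eta$ were arbitrary, the bound cannot be
lowered.
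\end{proof}

\begin{proof}[Proof of Theorem~\ref{env}]
(a) If $\eps_i=0$, then $f$ is itself BIC for $i$. Otherwise PD gives
$b,b'\in Z_i^*$ with proportional $o(b)$ and $o(b')$, and with
$0<\eps=\eps(b)<\eps'=\eps(b')$. Assign valid strategies to the pools and apply
Lemma~\ref{common} to $e_b$ and $e_{b'}$. We obtain $g$ such that
$h=(1-\eps)f+\eps g$ and $h'=(1-\eps')f+\eps'g$ are BIC for $i$. Then
\[
f=\frac{\eps'h-\eps h'}{\eps'-\eps}.
\]
Both sides of \eqref{eq:env} are linear in the SCF, so $f$ satisfies it.

(b) Suppose PD fails. Then $o(b)\ne0$ on $Z_i^*$, and if $o(b)$ and $o(b')$ are
proportional for $b,b'\in Z_i^*$, they are equal. We regard $o(b)$ as a vector
indexed by the profiles of labels that are not safe. For $d\in D_i$, let
$O_d=o(P_d)$, and let $A_d$ be the polyhedral cone generated by $O_d$.

\emph{Step 1: a linear refund on each $O_d$.} The affine hull of $O_d$ does not
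contain the origin. If it did, a relative interior point of $O_d$ and a slightly
larger multiple of it would both lie in $O_d$. Hence some linear functional equals
$1$ on $O_d$. Subtracting total mass from it gives a vector $\ell_d$ with
\[
\ell_d\cdot o(b)=1-\eps(b)\qquad\text{for all }b\in P_d .
\]
A nonzero point of $A_d\cap A_{d'}$ is a multiple of a point of $O_d$ and of a
point of $O_{d'}$, and these two points are equal. So $\ell_d$ and $\ell_{d'}$
agree on $A_d\cap A_{d'}$.

\emph{Step 2: combining the refunds.} Let $\kappa_d(o)$ be the $\ell^1$ distance
from $o$ to $A_d$. By linear programming duality, $\kappa_d$ is the maximum of
finitely many linear functionals. Hoffman's (1952) bound says that the distance
from a point to a nonempty polyhedron is at most a constant times the point's
largest violation of the defining inequalities. Applied to $A_d\cap A_{d'}$, it
gives $\dist(o,A_d\cap A_{d'})\le c_0\,\kappa_{d'}(o)$ for $o\in A_d$. So there is
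$c_1$ such that, for all $d$ and $d'$,
\[
|(\ell_d-\ell_{d'})\cdot o|\le c_1\,\kappa_{d'}(o)\qquad\text{for all }o\in A_d .
\]
Put $x^*(s)=sq(s)-\int_0^sq$ and $\theta(s)=x(s)-x^*(s)$, and take
$L\ge c_1\max|\theta|$. Write $\kappa=\sum_d\kappa_d$. For every $b\in Z_i^*$ and
$s\in[0,1]$,
\begin{equation}\label{eq:refund}
\max_{d'\in D_i}\Big[\theta(s)\,\ell_{d'}\cdot o(b)
+L\sum_{d''\ne d'}\kappa_{d''}(o(b))\Big]
=\theta(s)(1-\eps(b))+L\kappa(o(b)).
\end{equation}
Indeed, if $b\in P_d$, the term $d'=d$ equals the right side. Any other term
differs from it by $\theta(s)(\ell_{d'}-\ell_d)\cdot o(b)-L\kappa_{d'}(o(b))\le0$.

\emph{Step 3: the mechanism.} Use the announcements and payments of
Lemma~\ref{separate}, and fine noise enough to make it strictly dominated. Agent
$i$'s auxiliary action consists of a report $s\in[0,1]$, an index $d'\in D_i$, and
one linear piece of $\kappa_{d''}$ for each $d''\ne d'$. If her opponents' labels
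are all safe, the outcome is $(q(s),x(s))$. Otherwise she gets the object with
probability $s$ and pays $s^2/2$. In that case she also receives the entry, at the
realized profile of labels, of the vector $\theta(s)\ell_{d'}$ plus $L$ times the
sum of her chosen pieces. Payoffs are continuous in $(t_i,s)$ and the other choices
are finite, so measurable optimal auxiliary actions exist.

Let $b\in Z_i^*$. By \eqref{eq:refund}, the best that type $t_i$ can obtain with
report $s$ is, up to terms not involving $s$,
\[
(1-\eps(b))\big(t_iq(s)-x^*(s)\big)+\eps(b)\big(t_is-s^2/2\big).
\]
The first bracket is maximized at $s=t_i$ because $q$ is nondecreasing. The second
is maximized only there, and $\eps(b)>0$. So every solution is truthful and yields
$(q,x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{levelk}]
If $k-1,k\in D$, then level $k$ makes doubt zero. Suppose $D$ contains no two
consecutive levels, and that at some stage all members of $\C$ have at most one
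element.

Assume the first components in $\T^r$ have at most one element, as is true for
$r=0$. Then $P_k$ consists of the forecasts under which every opponent's first
component is $\{k-1\}$, so the sets $P_k$ are disjoint. If $k\in D$, those tags are
not safe. Hence $o(b)=b$ on $Z$, and every block has at most one point. It follows
that the first components in $\T^{r+1}$ have at most one element.

Next, a second component in $\T^r$ that contains a level $k\le r$ contains no other
level. This is trivial for $r=0$. A point of $Q_k\cap Q_{k'}$ with $k<k'$ requires
a tag whose second component contains both $k-1$ and $k'-1$. That is impossible for
$k=1$, and the claim follows by induction on $r$.

Only sets with at most one element are therefore added to $\C$. Thus all pools have
at most one element, $\eps(b)=1$ on $Z_i^*$, and PD fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ms}]
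Both traders satisfy \eqref{eq:env}. Under PD this is Theorem~\ref{env}. In the
cognitive hierarchy model, apply Lemma~\ref{common} to level 2, with $\eps=a_2$,
and level 1, with $\eps'=1$, taking $\xi$ to be the opponent's anchor. Then argue
as in the proof of Theorem~\ref{env}(a).

The rest is the calculation of Myerson and Satterthwaite (1983). Let $F_B$ and
$F_S$ be the distribution functions, let $\phi=F_S(1-F_B)$, and let $U_B$ and $U_S$
be the interim gains from trade under an efficient $f$. The envelope formula gives
\[
\mathbb E\,U_B=U_B(\underline t_B)+\int_{\underline t_B}^{\infty}\phi ,\qquad
\mathbb E\,U_S=U_S(\bar t_S)+\int_{-\infty}^{\bar t_S}\phi .
\]
With a balanced budget these sum to
$\mathbb E(t_B-t_S)^+=\int_{-\infty}^{\infty}\phi$. Hence
$U_B(\underline t_B)+U_S(\bar t_S)=-\int_{\underline t_B}^{\bar t_S}\phi<0$, which
contradicts individual rationality.
\end{proof}

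\begin{proof}[Proof of Theorem~\ref{auction}]
\emph{Necessity in (a).} Apply Lemma~\ref{common} to levels $\bar k$ and 1, with
$\xi$ the opponent's anchor. We obtain $g$ such that $g$ and $(1-a)f+ag$ are BIC
for $i$. Both satisfy \eqref{eq:re}, so $f$ does. Let $\bar q_i^{\,g}$ be the
interim winning probability under $g$. Both $\bar q_i^{\,g}$ and
$(1-a)\bar q_i+a\bar q_i^{\,g}$ are nondecreasing. On any interval, the fall in
$\bar q_i$ is thus at most $a/(1-a)$ times the rise in $\bar q_i^{\,g}$. The rises
over nonoverlapping intervals sum to at most 1.

In the two constructions below, each bidder submits a report $s_i\in[0,1]$ and a
number $z\in[0,1]$. A bidder who sends noise gets nothing and pays a fine large
enough to make noise strictly dominated. If nobody sends noise, the outcome is
$f(s)$. We show by induction on levels that each level has a unique best reply, and
that it is truthful.

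\emph{Sufficiency in (a).} Let $V_i(s)$ be the downward variation of $\bar q_i$ on
$[0,s]$, so that $V_i(\cdot)$ and $\bar q_i+V_i(\cdot)$ are nondecreasing. Put
\[
G_i(s)=\frac{1-a}{a}\,V_i(s)+\eta s,
\]
with $\eta>0$ so small that $G_i\le1$. If only her opponent sends noise, bidder $i$
wins with probability $G_i(s_i)$ and pays $s_iG_i(s_i)-\int_0^{s_i}G_i$.

When lower levels are truthful, level $k$ faces the winning probability
$H=(1-a_k)\bar q_i+a_kG_i$. This is strictly increasing because $a_k\ge a$. Her
expected payments satisfy \eqref{eq:re} with $H$ in place of $\bar q_i$. So
reporting $s\ne t_i$ loses $\int_s^{t_i}(H(y)-H(s))\,dy>0$.

\emph{Part (b).} Level $k$ gives probability $\omega_k=1-(1-a_k)^{n-1}>0$ to some
opponent being of level 0. Conditional on this event, she gives probability
\[
r_k=\frac{a_k^{\,n-1}}{\omega_k}=\frac{a_k^{\,n-2}}{\sum_{j=0}^{n-2}(1-a_k)^j}
\]
to all of them being of level 0. For $n\ge3$ the last expression is strictly
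increasing in $a_k$, so the $r_k$ are distinct.

Put $x_i^*(s)=s\bar q_i(s)-\int_0^s\bar q_i$ and $\theta_i=\bar x_i-x_i^*$. Each
bidder also announces a level $\ell$. If she does not send noise but some opponent
does, she wins with probability $s_i/n$ and pays
\[
\frac{s_i^2}{2n}-\frac{1-\omega_\ell}{\omega_\ell}\,\theta_i(s_i)+L(J-r_\ell)^2 ,
\]
where $J$ is the indicator that all her opponents send noise.

Suppose lower levels are truthful. For level $k$, announcing $\ell\ne k$ raises the
expected value of the last term by $L\omega_k(r_k-r_\ell)^2$. All other terms are
bounded, so for large $L$ she announces $k$. Up to a constant, her payoff from
reporting $s$ is then
\[
(1-\omega_k)\big(t_i\bar q_i(s)-x_i^*(s)\big)
+\frac{\omega_k}{n}\Big(t_is-\frac{s^2}{2}\Big),
\]
which is maximized only at $s=t_i$. Every solution therefore yields $f$. When
$q_i=t_i/n$ and $x_i=t_iq_i$, payoffs are continuous in the bidder's own report, so
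every expectation has a best reply and the mechanism is regular.
\end{proof}
\end{appendices}
\end{document}
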